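\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\e}{\boldsymbol e}
\newcommand{\ii}{\mathrm i}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathsf B}
\newcommand{\Ct}{\mathsf C}
\newcommand{\QM}{\widetilde M}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cd}{\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

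\title{The image of the $q$-bracket for congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-brackets of shifted symmetric functions twisted by $N$th roots of unity are quasimodular forms for a congruence subgroup. We find the largest such subgroup, and we determine, in every weight and level, exactly which quasimodular forms occur. In particular, every cusp form of weight at least~$3$ for $\Gamma_1(N)$ is a $q$-bracket, and every modular form of weight at least~$3$ becomes one after division by a Klein form. For a newform of weight~$2$ the latter holds precisely when its central $L$-value is non-zero. As an application, all modular forms of weight at least~$3$ for $\Gamma_1(N)$ are toric.
\end{abstract}

\section{Introduction}
Let $\mathscr P$ be the set of integer partitions. The \emph{$q$-bracket} of $f\colon\mathscr P\to\C$ is the series
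\[\langle f\rangle_q=\frac{\sum_{\lambda\in\mathscr P}f(\lambda)\,q^{|\lambda|}}{\sum_{\lambda\in\mathscr P}q^{|\lambda|}}.\]
Bloch and Okounkov \cite{BO} proved that it sends shifted symmetric functions to quasimodular forms for $\SL$. Van Ittersum \cite{vI21} extended this to an algebra $\Lambda^*(N)$ of level~$N$, whose $q$-brackets are quasimodular for a congruence subgroup. His theorem is an inclusion, and it leaves two questions open.
\begin{enumerate}[(I)]
\item What is the \emph{largest} group for which the $q$-brackets of $\Lambda^*(N)$ are quasimodular?
\item \emph{Which} quasimodular forms are $q$-brackets of elements of $\Lambda^*(N)$?
\end{enumerate}
We answer both. Most of the work goes into the second, which we approach through its dual.
\begin{enumerate}
\item[(III)] Which linear forms vanish on all Taylor coefficients of the Bloch--Okounkov $n$-point functions at torsion points?
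\end{enumerate}

Throughout, $\e(x)=e^{2\pi\ii x}$, $q=\e(\tau)$, $D=q\frac{d}{dq}$, and a prime denotes $\frac1{2\pi\ii}\frac{\partial}{\partial z}$. We fix $N\ge1$ and put $\G=\frac1N\Z/\Z$, with representatives in $[0,1)$. The series $W_\lambda(z)=\sum_{i\ge1}\e((\lambda_i-i+\frac12)z)$ continues meromorphically to $\C$, with simple poles at the integers. For $b\in\G$ define $Q_k(\cdot,b)$ by
\[\sum_{k\ge0}Q_k(\lambda,b)\,t^{k-1}=\e(-\tfrac b2)\,W_\lambda\bigl(b+\tfrac t{2\pi\ii}\bigr).\]
Thus $Q_0(\cdot,b)$ is $1$ for $b=0$ and $0$ otherwise, $Q_1(\cdot,0)=0$, and $Q_2(\lambda,0)=|\lambda|-\frac1{24}$. These functions generate $\Lambda^*(N)$. They were used earlier, with modified brackets, in \cite{EO,Eng}. The monomial $\prod_iQ_{k_i}(\cdot,b_i)$ has \emph{weight} $\sum k_i$, and we call $\sum b_i\in\G$ its \emph{charge}. Let $V_k^a$ be the complex span of the $q$-brackets of the monomials of weight~$k$ and charge~$a$.

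\subsection{The optimal group}
By \cite[Theorem~1.2]{vI21}, each $V^a_k$ consists of quasimodular forms for $\Gamma_0(\widehat N^2)\cap\Gamma_1(\widehat N)$, where $\widehat N=\gcd(2,N)N$. This is best possible for odd~$N$. For even~$N$ the correct group is four times as large.

\begin{thm}\label{thm:group}
Let $N\ge2$, and let $\Gamma^*(N)$ consist of all $\cd\in\SL$ with $N^2\mid c$ and
\[d\equiv1\bmod N\quad(N\text{ odd}),\qquad d\equiv1+c/N\bmod 2N\quad(N\text{ even}).\]
All $V_k^a$ consist of quasimodular forms of weight $k$ for $\Gamma^*(N)$, and no strictly larger subgroup of $\SL$ has this property.
\end{thm}

\subsection{Which forms are \texorpdfstring{$q$}{q}-brackets?}
Write $S_m\subseteq M_m\subseteq\QM_m$ for the spaces of cusp forms, modular forms and quasimodular forms of weight $m$ for $\Gamma_1(N)$. Let
\[\Theta(z)=\bigl(\e(\tfrac z2)-\e(-\tfrac z2)\bigr)\prod_{n\ge1}\frac{(1-\e(z)q^n)(1-\e(-z)q^n)}{(1-q^n)^2}.\]
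For $a\ne0$ the Klein form $\Theta(a)$ is a constant multiple of $\langle Q_1(\cdot,a)\rangle_q^{-1}$. We normalize the image of the $q$-bracket by
\[J^0_m=V^0_m,\qquad J^a_m=\Theta(a)\,V^a_{m+1}\quad(a\neq0).\]
Then \cite[Theorem~1.3]{vI21} says that $J_m^a\subseteq\QM_m$, and Question (II) asks for this subspace.

The answer involves three ingredients. The first is a family of Eisenstein series. Put
\[A=\frac{\Theta'}{\Theta},\qquad A_2(z)=\frac1{12}-\sum_{k,n\ge1}n\,\bigl(\e(kz)+\e(-kz)\bigr)q^{kn},\]
and let $\E_m\subseteq \QM_m$ be the span of the $A^{(m-1)}(b)$ for $b\in\G$. At $b=0$ the polar part is discarded, so that $A^{(m-1)}(0)=-2G_m$. Here $G_m=-\frac{B_m}{2m}+\sum_n\sigma_{m-1}(n)q^n$ for even~$m$, and $G_m=0$ for odd~$m$. The second is the derivation $\delta$ of the ring of quasimodular forms which kills modular forms and sends $G_2$ to $-\frac12$. The third is the \emph{constant term}
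\[f[c,d]=\lim_{\tau\to\ii\infty}(f|_m\gamma)(\tau)\qquad\bigl(f\in\QM_m,\ \gamma=\cd\in\SL\bigr).\]

\begin{defn}
Let $a\in\G$. We call $f\in\QM_m$ \emph{$a$-balanced} if, for every $g\mid N$ with $ga=0$,
\[f[c,d]=f[\tilde c,\tilde d]\qquad\text{whenever }\gcd(c,N)=\gcd(\tilde c,N)=g\text{ and }d\equiv\tilde d\bmod g.\]
\end{defn}

Cusp forms are $a$-balanced for every $a$. If $a$ has order $N$, the condition is empty.

\begin{thm}\label{thm:main}
Let $N\ge1$ and $a\in\G$.
\begin{enumerate}[\upshape(i)]
\item For $m\ge3$, a form $f\in\QM_m$ lies in $J_m^a$ if and only if $f$ is $a$-balanced and $\delta f\in J^a_{m-2}$. In particular, a modular form of weight $m\ge3$ lies in $J_m^a$ if and only if it is $a$-balanced.
\item One has $J_0^a=\C$, and $J_1^a$ is spanned by the $A(b+a)-A(b)$ with $b\in\G$. Moreover $J_2^0=\E_2$. For $a\ne0$ the space $J_2^a$ is spanned by $\E_2$, by $A(a)J_1^a$, and by the forms
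\[\sum_{i<j}\bigl(A(b_i)A(b_j)+A_2(b_i+b_j)\bigr)\qquad(b_1+b_2+b_3=a,\ b_i\neq0).\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $m\ge3$.
\begin{enumerate}[\upshape(i)]
\item The modular forms in $V_m^0$ form the space $S_m\oplus\E_m$. Each of them is the $q$-bracket of a polynomial of degree at most three in the $Q_k(\cdot,b)$.
\item For $N\geq2$, every modular form of weight $m$ for $\Gamma_1(N)$ equals $\langle f\rangle_q/\langle Q_1(\cdot,\frac1N)\rangle_q$ for some $f\in\Lambda^*(N)\otimes\C$ of weight $m+1$.
\item The space $V^0=\bigoplus_kV^0_k$ is a ring, and each $V^a=\bigoplus_kV^a_k$ is a $V^0$-module.
\end{enumerate}
\end{cor}

\begin{remark}
Part (iii) holds although the $q$-bracket is not multiplicative. For $N=1$ the theorem reduces to the surjectivity of the $q$-bracket; in higher level the balancing condition is a real restriction. For example, for $N=3$ the space $V_3^0$ is spanned by
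\[\bigl(\e(\tfrac13)-1\bigr)^3\,\bigl\langle Q_1(\cdot,\tfrac13)^3\bigr\rangle_q=\frac{\eta(\tau)^9}{\eta(3\tau)^3},\]
and does not contain $\eta(3\tau)^9/\eta(\tau)^3$.
\end{remark}

\subsection{Weight two and toric modular forms}
In weight~$2$, Theorem~\ref{thm:main} gives generators instead of a criterion. The next result shows that no condition on constant terms can replace them, so that the bound $m\ge3$ is sharp.

\begin{thm}\label{thm:two}
Let $f\in S_2$ be a newform of level $N$ and let $a\ne0$. Then $f/\Theta(a)\in V_3^a$ if and only if $L(f,1)\neq0$.
\end{thm}

For $N\ge5$, the ring of \emph{toric modular forms} of Borisov and Gunnells is the algebra $\mathcal T$ generated by $\E_1$. They proved that $\mathcal T_m=M_m$ for $m\geq3$ if $N$ is prime, and for $m$ large in terms of $N$ in general \cite[Theorem~5.15]{BG03}. They also asked which Eisenstein series are toric \cite[Remark~5.14]{BG03}. In weight at least~$3$ the answer is that all of them are.

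\begin{cor}\label{cor:toric}
For all $N\ge5$ and $m\ge3$ one has $\mathcal T_m=M_m$.
\end{cor}

The analogue for $\Gamma(N)$ is due to Khuri-Makdisi \cite{KM}.

\medskip
Surjectivity of the $q$-bracket in level one was proved in \cite[Theorem~3.4.1]{vI20} for a different algebra, that of the moment functions. The proof there uses that products of two Eisenstein series span the modular forms of level one. Our treatment of cusp forms likewise rests on such products, namely on the link with Manin symbols found in \cite{BG01,BG03}. The difficulty is that individual products of Eisenstein series need not be $q$-brackets, so one has to identify the combinations that are.

In Section~\ref{sec:npoint} we prove Theorem~\ref{thm:group} and the necessity of the conditions in Theorem~\ref{thm:main}. In Section~\ref{sec:cusp} we use the $2$- and $3$-point functions to show that a linear form as in Question~(III) kills all cusp forms. In Section~\ref{sec:constant} we add the $4$-point function to determine the constant terms. Section~\ref{sec:final} combines these results.

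\section{The \texorpdfstring{$n$}{n}-point functions}\label{sec:npoint}
From now on $a\in\G$ is fixed, and we write $J_m=J_m^a$ and $J=\bigoplus_m J_m$. We use the following standard facts. For $f\in\QM_m$ and $\gamma=\cd\in\Gamma_1(N)$,
\[f|_m\gamma=\sum_{j\ge0}\frac{\delta^jf}{j!}\Bigl(\frac{c}{2\pi\ii(c\tau+d)}\Bigr)^{j}.\]
One has $[\delta,D]=m$ on $\QM_m$. The map $f\mapsto f[c,d]$ is multiplicative and kills derivatives $Df$. Non-zero quasimodular forms of distinct weights are linearly independent.

\subsection{The Kronecker function}
For $\gamma=\cd\in\SL$, $j=c\tau+d$ and $\lambda,\mu\in\Z$ one has
\begin{equation}\label{eq:theta}
\Theta\Bigl(\gamma\tau,\frac zj\Bigr)=\frac1j\,\e\Bigl(\frac{cz^2}{2j}\Bigr)\Theta(\tau,z),\qquad
\Theta(z+\lambda\tau+\mu)=(-1)^{\lambda+\mu}\,\e\Bigl(-\frac{\lambda^2\tau}2-\lambda z\Bigr)\Theta(z).
\end{equation}
Put $t=2\pi\ii z$, $s=2\pi\ii\zeta$ and $C(z)=\frac12\coth\frac t2$. The Kronecker function (see \cite[\S3]{Zag91}) is
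\begin{equation}\label{eq:K}
K(z,\zeta)=\frac{\Theta(z+\zeta)}{\Theta(z)\Theta(\zeta)}=C(z)+C(\zeta)-\sum_{k,n\ge1}\bigl(e^{kt+ns}-e^{-kt-ns}\bigr)q^{kn}.
\end{equation}
Define $A_r$ by $K=\frac1s+\sum_{r\ge1}A_r(z)\frac{s^{r-1}}{(r-1)!}$. Then $A_1=A$, the function $A_2$ is as in the introduction, $A_r(-z)=(-1)^rA_r(z)$ and $A_2'=DA$. For $r\geq2$ the function $A_r$ has no real poles.

A \emph{point} is an element $x=(b,t)$ of the group $\G\times\C$, and we identify $b$ with $(b,0)$. For a $1$-periodic function $\Phi$ we write $\Phi(x)$ for the Laurent expansion of $\Phi(b+\frac t{2\pi\ii})$ in $t$, and similarly in several variables. Such a series has \emph{weight $w$} if its coefficients of total degree $j$ lie in $\QM_{w+j}$. We apply $\delta$ and $[c,d]$ coefficientwise.

Let $\B_r$ be the $r$th periodic Bernoulli function, with $\B_1(0)=0$. For a point $x=(b,t)$, let $\Ct(x)$ be the function of $(c,d)$ which equals $C(bd+\frac t{2\pi\ii})$ if $bc=0$ in $\G$, and $0$ otherwise.

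\begin{lem}\label{lem:K}
The series $A_r(x)$ has weight $r$, and $\delta A=t$, $\delta A_{r+1}=rt\,A_r$. Moreover
\[A(x)[c,d]=\B_1(bc)+\Ct(x),\qquad A_r(x)[c,d]=\tfrac1r\B_r(bc)\quad(r\ge2).\]
\end{lem}
\begin{proof}
For real $\lambda,\mu$ put $K_{\lambda,\mu}(z,\zeta)=\e(\lambda\zeta)K(z+\lambda\tau+\mu,\zeta)$. By \eqref{eq:theta} this depends only on $(\lambda,\mu)$ modulo $\Z^2$, and
\[j^{-1}K_{0,b}(\gamma\tau;z/j,\zeta/j)=\exp\Bigl(\frac{c\,ts}{2\pi\ii j}\Bigr)K_{bc,bd}(\tau;z,\zeta).\]
As $\tau\to\ii\infty$, the product formula for $\Theta$ shows that $K_{0,\mu}\to C(z+\mu)+C(\zeta)$, and that $K_{\lambda,\mu}\to e^{\lambda s}/(e^s-1)$ for $0<\lambda<1$. This gives the constant terms and the growth condition at the cusps. For $\gamma\in\Gamma_1(N)$ we have $K_{bc,bd}=K_{0,b}$, which gives quasimodularity and $\delta K=tsK$.
\end{proof}

\subsection{A closed formula}
Let $F_n=\langle W(z_1)\cdots W(z_n)\rangle_q$ be the $n$-point function. Write $z_B=\sum_{i\in B}z_i$ and define
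\[U_n(z_1,\dots,z_n)=\sum_{l=1}^n\ \sum_{\mathcal B}\ \prod_{B\in\mathcal B}A_{|B|}(z_B),\]
where $\mathcal B$ runs over the set partitions of $\{1,\dots,n\}\setminus\{l\}$. Thus
\[U_1=1,\qquad U_2=A(z_1)+A(z_2),\qquad U_3=\sum_{i<j}\bigl(A(z_i)A(z_j)+A_2(z_i+z_j)\bigr).\]
Sum-over-partitions formulas for $F_n$ of the following kind are due to Zhou \cite{Zhou}. We include a short derivation by free fermions.

\begin{prop}\label{prop:closed}
For $n\ge1$ one has $\Theta(z_1+\dots+z_n)\,F_n=U_n$.
\end{prop}
\begin{proof}
Take $0<q<1$, $e^s<0$ and $t_i=2\pi\ii z_i$ small and positive. Choose $S\subset\Z$ at random, including each $k$ independently with probability $(1-e^{-s}q^{-k})^{-1}$. Almost surely $S=\{\lambda_i-i+\nu\}_{i\geq1}$ for a unique $(\lambda,\nu)\in\mathscr P\times\Z$, and this pair has probability proportional to $(-e^s)^\nu q^{|\lambda|+\nu(\nu-1)/2}$. Put $X_i=\sum_{k\in S}e^{kt_i}=e^{(\nu-1/2)t_i}W_\lambda(z_i)$. By the Jacobi triple product, the mean of $X_1\cdots X_n$ is $F_n\,\Theta(\zeta+\sum z_i)/\Theta(\zeta)$.

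By \eqref{eq:K} the mean of $X_i$ is $K(z_i,\zeta)$. The $r$th cumulant of the indicator of $k\in S$ is obtained by applying $\partial_s^{r-1}$ to its mean. By independence, the joint cumulant of $(X_i)_{i\in B}$ is therefore $\partial_s^{|B|-1}K(z_B,\zeta)$. Expressing moments through cumulants, with commuting variables satisfying $\epsilon_i^2=0$, we get
\[\frac{\Theta(\zeta+\sum z_i)}{\Theta(\zeta)}F_n=[\epsilon_1\cdots\epsilon_n]\exp\Bigl(\sum_{B\neq\emptyset}\partial_s^{|B|-1}K(z_B,\zeta)\prod_{i\in B}\epsilon_i\Bigr).\]
This continues analytically in all variables. The polar part $1/s$ of $K$ contributes the factor $\exp\log(1+\sum\epsilon_i/s)=1+\sum\epsilon_i/s$, and the remaining factor is holomorphic at $s=0$. Now take the residue at $s=0$.
\end{proof}

For points $x_i=(b_i,t_i)$ put $\sigma=t_1+\dots+t_n$. Define
\[\kappa=\begin{cases}\Theta(a)/\Theta(a+\frac\sigma{2\pi\ii})=\exp\bigl(-\sum_{j\ge1}A^{(j-1)}(a)\,\sigma^j/j!\bigr)&(a\ne0),\\[2pt]
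1/\Theta(\frac\sigma{2\pi\ii})=\sigma^{-1}\exp\bigl(2\sum_{j\geq2}G_j\,\sigma^j/j!\bigr)&(a=0).\end{cases}\]
By the proposition,
\begin{equation}\label{eq:span}
J\text{ is spanned by the coefficients of }\kappa\,U_n(x_1,\dots,x_n),\quad n\geq1,\ \ b_1+\dots+b_n=a.
\end{equation}
Since $F_n$ has poles only along the $t_i=0$, we also have
\begin{equation}\label{eq:vanish}
U_n(x_1,\dots,x_n)=0\qquad\text{if }n\ge2\text{ and }x_1+\dots+x_n=0.
\end{equation}

\subsection{Necessary conditions}
The first two assertions below are contained in \cite{vI21}.

\begin{prop}\label{prop:necessary}
One has $J_m\subseteq\QM_m$ and $\delta J_m\subseteq J_{m-2}$. Every element of $J_m$ is $a$-balanced.
\end{prop}
\begin{proof}
The first claim follows from \eqref{eq:span} and Lemma~\ref{lem:K}. The same lemma gives $\delta\kappa=-\frac12\sigma^2\kappa$ and
\begin{equation}\label{eq:deltaU}
\delta U_n=\sum_{i<j}(t_i+t_j)\,U_{n-1}(x_i+x_j,x_1,\dots,\widehat{x_i},\dots,\widehat{x_j},\dots,x_n).
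\end{equation}
Indeed, the pairs inside a block $B$ account for $\delta A_{|B|}$, because $\sum_{\{i,j\}\subseteq B}(t_i+t_j)=(|B|-1)\sum_{i\in B}t_i$. The terms in which the merged variable is the omitted one account for $\delta A=t$. This proves the second claim.

Let $ga=0$ and $\gcd(c,N)=g$. By Lemma~\ref{lem:K}, $\kappa[c,d]$ depends only on $d\bmod g$. If $gb_i=0$ for all $i$, the same holds for $U_n[c,d]$. Otherwise, say, $gb_1\ne0$. Then $n\geq2$, and $U_n[c,d]$ depends on $x_1$ only through $b_1c$. Replacing $x_1$ by $-x_2-\dots-x_n$ replaces $b_1$ by $b_1-a$ and leaves $b_1c$ unchanged. Hence $U_n[c,d]=0$ by \eqref{eq:vanish}.
\end{proof}

We also need the $\mathfrak{sl}_2$-action used in \cite{Zag16,vI18,vI21}. As $\langle Q_2(\cdot,0)f\rangle_q=(D+G_2)\langle f\rangle_q$, the space $J$ is stable under
\begin{equation}\label{eq:R}
R=D+G_2\quad(a=0),\qquad R=D-2G_2-\tfrac12\bigl(A(a)^2+A'(a)\bigr)\quad(a\ne0).
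\end{equation}
The second operator is $\Theta(a)(D+G_2)\Theta(a)^{-1}$, by the heat equation $D\log\Theta=\frac12(A^2+A')+3G_2$. On $\QM_m$ one has $[\delta,R]=\omega$, with $\omega=m-\frac12$ for $a=0$ and $\omega=m+\frac12$ otherwise. Hence $\delta R^j\delta^j=R^j\delta^{j+1}+j(\omega-j-1)R^{j-1}\delta^j$ on $\QM_m$. It follows that
\begin{equation}\label{eq:pr}
\pr=\sum_{j\ge0}p_jR^j\delta^j,\qquad p_0=1,\quad p_j=-\frac{p_{j-1}}{j(\omega-j-1)}\neq0,
\end{equation}
projects $\QM_m$ onto $M_m$ and preserves $J_m$.

\subsection{The multiplier of the Klein form}
\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $\gamma=\cd\in\Gamma_1(N)$, with $c=Nc_1$ and $d=1+Nd_1$. From \eqref{eq:theta} we obtain
\[\Theta(\tfrac rN)|_{-1}\gamma=\chi(\gamma)^{r^2}\,\Theta(\tfrac rN),\qquad\chi(\gamma)=(-1)^{c_1+d_1+c_1d_1}\,\e\Bigl(-\frac{c_1}{2N}\Bigr).\]
For any $\gamma\in\SL$, the order of $\Theta(a)^{-1}|_1\gamma$ in $q$ is $\frac12\lambda(1-\lambda)\ge0$, where $\lambda$ is the fractional part of $ac$. By Proposition~\ref{prop:necessary}, all $V_k^a$ are therefore quasimodular for $\ker\chi$.

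Now $\chi(\gamma)=1$ if and only if $c_1=Nc_2$ with $c_2\in\Z$ and $c_1+d_1+c_1d_1+c_2$ is even. For odd $N$ the parity condition says that $d_1(1+c_1)$ is even, which holds because $c$ and $d$ are coprime. For even $N$ it says that $d_1\equiv c_2\bmod2$. So $\ker\chi=\Gamma^*(N)$.

A larger group with the stated property would fix every modular form in the image. These include $\Theta(\frac1N)^{-1}$, and also $A''(\frac1N)$ and $A'''(\frac1N)$, because $F_2(z,-z)=A'(z)$. Let $\gamma$ fix all three, and compare constant terms. For $N\geq3$ we have $C''(\frac1N)\neq0$ and $C''$ is injective on $(0,1)$, so $\gamma\in\Gamma_1(N)$. For $N=2$ the same follows from $C'''(\frac12)\ne0$. Finally, $\chi(\gamma)=1$ because $\gamma$ fixes $\Theta(\frac1N)^{-1}$.
\end{proof}

\section{Cusp forms are \texorpdfstring{$q$}{q}-brackets}\label{sec:cusp}
\subsection{General set-up}
Let $L_m\subseteq J_m$ be spanned by the coefficients in \eqref{eq:span} with $n\le3$. Let $\ell$ be a linear form on $\QM_m$ and $\Phi$ a series of weight $w$. We write $\ell(\Phi)$ for the result of applying $\ell$ to the homogeneous part of $\Phi$ of degree $m-w$. This is a rational function of the $t_i$, so we can regard it as a function of the points $x_i$.

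Let $H\subseteq\G$ be the subgroup generated by $a$. A bar denotes averaging over translation by $H$ in each variable separately. We write $\Delta\Phi(x)=\Phi(x+a)-\Phi(x)$. The operators $\Delta_i$ and $\partial_i=\partial/\partial t_i$ act on the $i$th variable.

\begin{lem}\label{lem:relations}
Suppose that $\ell$ vanishes on $L_m$, and let $n\in\{2,3\}$. Then
\begin{align}
\ell(U_n)&=0\qquad\text{for }x_1+\dots+x_n=a,\label{eq:rel1}\\
\ell(\partial_n\overline{U}_n)&=0\qquad\text{for }x_1+\dots+x_n=0.\label{eq:rel2}
\end{align}
Moreover, $\E_m\subseteq L_m$ for $m\geq2$.
\end{lem}
\begin{proof}
For $a\neq0$, put $\sigma=0$ in \eqref{eq:span} to get \eqref{eq:rel1}. For $a=0$ it is \eqref{eq:vanish}.

Each term of $U_n$ omits one variable. So $\overline U_n$ is also the average of $U_n$ over those translations in $H^n$ whose sum is zero. Hence $\ell(\kappa\overline U_n)=0$ when $\sum b_i=a$. On the other hand, $\overline U_n$ is unchanged when $b_n$ is replaced by $b_n-a$, so it vanishes along $\sigma=0$ by \eqref{eq:vanish}. The leading term of $\kappa\overline U_n$ in $\sigma$ is thus $\partial_n\overline U_n$, which gives \eqref{eq:rel2}.

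Let $m\geq2$. The function $\ell(A(x))$ is odd and homogeneous of degree $m-1\geq1$ in $t$. For $n=2$, relation \eqref{eq:rel1} says that it is $H$-invariant, and \eqref{eq:rel2} then says that its derivative vanishes. So it is zero. As $\ell$ was arbitrary, $\E_m\subseteq L_m$.
\end{proof}

Let $T(x,y)=(x+y,y)$, and write $P^{\mathsf t}(x,y)=P(y,x)$.

\begin{lem}\label{lem:shear}
\begin{enumerate}[\upshape(i)]
\item A $T$-invariant function of two points that is polynomial in $(t_1,t_2)$ is independent of $t_1$.
\item Let $\Xi\colon\G^2\to\C$ be symmetric and $T$-invariant, with $\sum_x\Xi(x,y)=0$ for all $y$. Then $\Xi=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), invariance under $T^N$ makes the polynomial periodic in $t_1$ whenever $t_2\neq0$. In (ii), $\Xi$ is invariant under $\SL$, and hence so is its Fourier transform on $(\Z/N)^2$. The latter vanishes at all vectors $(0,k)$, and every orbit contains such a vector.
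\end{proof}

\subsection{The three-point relations}
Let $m\ge2$ and let $\ell$ vanish on $\E_m$. Then
\[P(x,y)=\ell\bigl(A(x)A(y)\bigr),\qquad h(x)=\ell\bigl(A_2(x)\bigr)\]
are homogeneous \emph{polynomials} of degree $m-2$ in the $t$-variables, since the polar terms of $P$ have coefficients in $\ell(\E_m)$. The function $P$ is symmetric and odd in each variable, and $h$ is even.

\begin{lem}\label{lem:three}
Let $m\geq2$. Suppose that $\ell$ vanishes on $\E_m$ and satisfies \eqref{eq:rel1} for $n=3$. Then $h=\overline h$, and $P=\overline P+P_1+P_1^{\mathsf t}$ with $P_1$ invariant under $T$. If $m\ge3$, then
\[\ell\bigl(A^{(m-2)}(w)\,\Delta A(b)\bigr)=0\qquad\text{for all }w,b\in\G.\]
\end{lem}
\begin{proof}
By \eqref{eq:rel1} and \eqref{eq:vanish}, $\ell(U_3)$ vanishes at $(x,-x-y,y+a)$ and at $(x,-x-y,y)$. Subtracting gives
\[\Delta_2P(x,y)-\Delta_2P(x+y,y)+(\Delta h)(x+y)+(\Delta h)(-x)=0.\]
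For $y=0$ this reads $h(x+a)-2h(x)+h(x-a)=0$. As $H$ is finite, $\Delta h=0$. Therefore $\Delta_2P$ is $T$-invariant, and so independent of $t_1$. Its coefficient of $t_1^{m-2}$ gives the last assertion.

The function $\Delta_1\Delta_2P$ is symmetric and $T$-invariant. It is thus independent of $t_1$ and $t_2$, and it vanishes by Lemma~\ref{lem:shear}(ii). Consequently $P=\overline P+P_1+P_1^{\mathsf t}$, where $P_1$ is the $H$-average of $P-\overline P$ in the first variable. Now $P_1$ is $H$-invariant in $x$, has average zero in $y$, and satisfies $\Delta_2P_1=\Delta_2P$. So $P_1\circ T-P_1$ is killed by $\Delta_2$ and has average zero in $y$. Hence it is zero.
\end{proof}

\begin{lem}\label{lem:coboundary}
Let $m\ge3$ and let $\ell$ vanish on $L_m$.
\begin{enumerate}[\upshape(i)]
\item One has $\ell(DE)=0$ for $E=\Delta A(b)$ if $m=3$, for $E=A'(b)-A'(\tilde b)$ if $m=4$, and for all $E\in\E_{m-2}$ if $m\ge5$.
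\item There is a linear form $\ell^*$ which agrees with $\ell$ on $M_m$, and whose functions $P^*,h^*$ satisfy $h^*=0$ and $P^*=P_2+P_2^{\mathsf t}$ with $P_2$ invariant under $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma~\ref{lem:three} applies, so $h=\overline h$. Relation \eqref{eq:rel2} at $(x,-x-y,y)$ says that
\begin{equation}\label{eq:inv}
\partial_2\overline P(x,y)-h'(x)\quad\text{is $T$-invariant}.
\end{equation}
It is therefore independent of $t_1$, that is, $\partial_1\partial_2\overline P(x,y)=h''(x)$. By symmetry $h''$ is constant on $\G\times\C$. By homogeneity $h=0$ if $m\ge5$. Since $A_2'=DA$, these facts and $h=\overline h$ give (i).

Put $\ell_0=\ell\circ D\circ\delta$ if $m=3$, $\ell_0=\frac12h''\delta^2$ if $m=4$, and $\ell_0=0$ if $m\ge5$. This form vanishes on $M_m\supseteq\E_m$. By Lemma~\ref{lem:K} its functions are $h_0=h$ and, in the three cases respectively,
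\[P_0=t_1h'(y)+t_2h'(x),\qquad P_0=h''\,t_1t_2,\qquad P_0=0.\]
In each case $P_0=\overline{P_0}$ and $\partial_2P_0=h'(x)$. Let $\ell^*=\ell-\ell_0$. By \eqref{eq:inv}, $\partial_2\overline{P^*}$ is $T$-invariant and hence independent of $t_1$. So $\overline{P^*}=P_3+P_3^{\mathsf t}$, where $P_3=\frac{t_2}{m-2}\,\partial_2\overline{P^*}$ is $T$-invariant. Take $P_2=P_1+P_3$.
\end{proof}

\subsection{Manin symbols}
A \emph{quasi-polynomial} is a function on $\Z^r$ that is polynomial on each coset of $N\Z^r$. We call it homogeneous of degree $j$ if all these polynomials are. We pair quasi-polynomials $\psi$ with series $\Phi$, linearly in $\psi$, by
\[\bigl(\e(b_1k_1+b_2k_2)\,k_1^ik_2^j\bigm|\Phi\bigr)=i!\,j!\;[t_1^it_2^j]\,\Phi\bigl((b_1,t_1),(b_2,t_2)\bigr),\]
and likewise in one variable. For polynomial $P$, the chain rule gives
\begin{equation}\label{eq:adjoint}
\bigl(\psi(k_1,k_2\pm k_1)\bigm|P\bigr)=(\psi\mid P\circ T^{\pm1}).
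\end{equation}

Let $f\in S_m$ with $m\ge2$. If $\gcd(u,v,N)=1$, choose $\gamma\in\SL$ with bottom row congruent to $(u,v)$ modulo $N$ and put
\[r_f(u,v)=\int_0^{\ii\infty}(f|_m\gamma)(\tau)\,(u\tau+v)^{m-2}\,d\tau.\]
Otherwise put $r_f(u,v)=0$. Then $\phi(u,v)=\frac12(r_f(u,v)+r_f(-u,v))$ is a homogeneous quasi-polynomial of degree $m-2$. We use two facts from Merel's theory \cite[Theorem~2, Proposition~10]{Mer}, in the form given in \cite[\S3 and \S5.5]{BG03}. First, $\phi$ satisfies the Manin relations
\begin{equation}\label{eq:manin}
\phi(-u,v)=\phi(u,-v)=\phi(u,v)=-\phi(v,u),\qquad\phi(u,v)=\phi(u+v,v)+\phi(u,u+v).
\end{equation}
Second, for all $n\geq1$, with $T_n$ the Hecke operator,
\begin{equation}\label{eq:merel}
\Sigma_\phi(n):=\sum_{\substack{\alpha v-\beta u=n\\\alpha>\beta\ge0,\ v>u\ge0}}\phi(u,v)=\int_0^{\ii\infty}(T_nf)(\tau)\,d\tau.
\end{equation}

The next result and its proof are due to Borisov and Gunnells \cite[Proposition~5.6, Lemmas~5.7 and~5.8]{BG03}. We repeat the argument because we need the exact shape of the formula.

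\begin{prop}\label{prop:BG}
Let $\phi$ be a homogeneous quasi-polynomial of degree $m-2$ satisfying \eqref{eq:manin}, such that $\sum_n\Sigma_\phi(n)q^n\in S_m$. Put $\psi(k_1,k_2)=\phi(k_1,k_2+k_1)-\phi(k_1,k_2-k_1)$. Then
\[12\sum_{n\ge1}\Sigma_\phi(n)\,q^n\equiv\bigl(\psi\bigm|A(x)A(y)\bigr)-4\,\bigl(\phi(0,\cdot)\bigm|A_2\bigr)\pmod{\E_m}.\]
Moreover, $(\psi\mid P+P^{\mathsf t})=0$ for every $T$-invariant polynomial $P$.
\end{prop}
\begin{proof}
By \eqref{eq:manin}, $\psi$ is symmetric and odd in each variable. The last claim now follows from \eqref{eq:adjoint}.

Let $I$ be the set of positive solutions of $n_1k_1+n_2k_2=n$. Let $\Sigma^\circ$ be the part of $\Sigma_\phi(n)$ with $\beta,u>0$. Linear changes of variables give
\begin{gather*}
\Sigma^\circ=\sum_{I,\,k_1>k_2}\phi(k_1-k_2,k_1)=\sum_{I,\,n_1>n_2}\phi(k_2,k_1+k_2),\\
Z:=\sum_{I,\,k_1<k_2}\phi(k_1,k_2)=\sum_{I,\,n_1>n_2}\phi(k_1,k_1+k_2).
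\end{gather*}
Split the first sum below according to the sign of $n_1-n_2$, and the second according to the sign of $k_1-k_2$. For $k_1<k_2$ use $\phi(k_1,k_2-k_1)=\phi(k_2,k_2-k_1)+\phi(k_1,k_2)$. This yields
\begin{align*}
\sum_I\phi(k_1,k_2+k_1)&=Z+\Sigma^\circ+\sum_{\alpha v=n}\ \sum_{0<u<v}\phi(u,v),\\
\sum_I\phi(k_1,k_2-k_1)&=Z-2\Sigma^\circ-\sum_{\alpha v=n}(\alpha-1)\,\phi(0,v).
\end{align*}
Since $\Sigma_\phi(n)=\Sigma^\circ+\sum_{\alpha v=n}\bigl(\alpha\phi(0,v)+\sum_{0<u<v}\phi(u,v)\bigr)$, we obtain
\begin{equation}\label{eq:euclid}
\sum_I\psi(k_1,k_2)=3\Sigma_\phi(n)-\sum_{\alpha v=n}\bigl(\varphi(v)+2\alpha\,\phi(0,v)\bigr),\qquad\varphi(v)=\sum_{|u|<v}\phi(u,v).
\end{equation}
As $\phi(\pm v,v)=0$, the number $\varphi(v)$ is a trapezoidal sum over $[-v,v]$. Such a sum is a quasi-polynomial which is odd in the endpoint, and $\phi$ is even in its second argument. So $\varphi$ is an odd quasi-polynomial.

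Put $\E=\C+\sum_j\E_j$. By \eqref{eq:K}, for every odd quasi-polynomial $\varphi$ the form $(\varphi\mid A)\in\E$ equals $-2\sum_{k,n}\varphi(k)q^{kn}$ up to a constant. Hence, modulo $\E$,
\[\bigl(\psi\bigm|A(x)A(y)\bigr)\equiv4\sum_nq^n\sum_I\psi(k_1,k_2),\qquad\bigl(\phi(0,\cdot)\bigm|A_2\bigr)\equiv-2\sum_{\alpha,v\geq1}\alpha\,\phi(0,v)\,q^{\alpha v}.\]
With \eqref{eq:euclid} this proves the congruence modulo $\E$. Both sides have weight $m$, so it holds modulo $\E_m$.
\end{proof}

\begin{thm}\label{thm:cusp}
For $m\ge3$ one has $S_m\oplus\E_m\subseteq L_m$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:relations} we need only treat $S_m$. This space is spanned by the forms $f(e\tau)$, where $f$ is a normalized newform of some level $N'$ and $eN'\mid N$. Let $\phi$ be attached to $f$ in level $N'$. Put $\phi_e(u,v)=\phi(u/e,v/e)$ if $e$ divides $u$ and $v$, and $\phi_e(u,v)=0$ otherwise. Then $\phi_e$ is a homogeneous quasi-polynomial satisfying \eqref{eq:manin}, and \eqref{eq:merel} gives
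\[\sum_n\Sigma_{\phi_e}(n)\,q^n=\frac{\ii}{2\pi}L(f,1)\,f(e\tau).\]
Here $L(f,1)\ne0$. Indeed, the functional equation reduces this to $L(\bar f,m-1)\neq0$, and $L(\bar f,s)$ has no zeros in $\operatorname{Re}s\ge\frac{m+1}2$ by the Euler product and \cite{JS}.

Let $\ell$ vanish on $L_m$, and take $\ell^*$ as in Lemma~\ref{lem:coboundary}. By Proposition~\ref{prop:BG}, applied to $\phi_e$, the value $\ell(f(e\tau))=\ell^*(f(e\tau))$ is a multiple of $(\psi\mid P_2+P_2^{\mathsf t})=0$.
\end{proof}

\subsection{Low weights}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We go through the monomials of small weight, using \eqref{eq:span} and $Q_1(\cdot,0)=0$. For $a=0$ there are none of weight $1$, and those of weight $2$ give $G_2$ and the $A'(b)$ with $b\neq0$.

Let $a\ne0$, so that $\kappa=1-A(a)\sigma+\kappa_2\sigma^2+\cdots$ with $\kappa_2=\frac12(A(a)^2-A'(a))$. Up to non-zero constants, the monomial of weight $1$ gives $1$. Those of weight $2$ give $A(a)$ and $A(b)+A(a-b)$ for $b\ne0,a$, and these span the same space as the $\Delta A(b)$. In weight $3$, the monomial $Q_3(\cdot,a)$ gives $\kappa_2$. The monomial $Q_2(\cdot,b)Q_1(\cdot,a-b)$ gives
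\[A'(b)-A(a)\bigl(A(b)+A(a-b)\bigr),\]
with $\kappa_2$ added if $b=0$. Modulo $\E_2$, which lies in $J_2$ by Lemma~\ref{lem:relations}, these forms span $A(a)J_1$. The remaining monomials give $U_3(b_1,b_2,b_3)$ with all $b_i\ne0$.
\end{proof}

\section{Which constant terms occur?}\label{sec:constant}
\subsection{Functions on the cusps}
Let $\X$ be the set of $(c,d)\in(\Z/N)^2$ with $\gcd(c,d,N)=1$, modulo $(c,d)\sim(c,c+d)$. The constant terms of $f\in\QM_m$ define a function on $\X$ of \emph{parity} $(-1)^m$, meaning that $f[-c,-d]=(-1)^mf[c,d]$. For $g\mid N$, let $\X_g$ be the stratum on which $\gcd(c,N)=g$. The map $(c,d)\mapsto(c/g,d)$ identifies it with $(\Z/\frac Ng)^\times\times(\Z/g)^\times$. We call $\X_g$ \emph{special} if $ga=0$, and \emph{generic} otherwise.

A function on $\X$ is \emph{flat} if on each stratum it depends only on $d$. It is \emph{even} or \emph{odd} according to its behaviour under $(c,d)\mapsto(-c,d)$. So $a$-balanced means flat on the special strata. The coefficients $\Ct^{(j-1)}(w)$ of $\Ct(x)$ are flat. We pair functions on $\X$ by $(\mu,f)=\sum_{\X}\mu(c,d)f[c,d]$.

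\begin{lem}\label{lem:cot}
Let $j,g\ge1$. Let $\mu$ be a function on $(\Z/g)^\times$ with $\mu(-d)=(-1)^j\mu(d)$. If $\sum_d\mu(d)\,C^{(j-1)}(\xi d/g)=0$ for all units $\xi$, then $\mu=0$.
\end{lem}
\begin{proof}
Up to a non-zero constant, $C^{(j-1)}(z)$ is $\sum_{n\in\Z}(z+n)^{-j}$, summed symmetrically and without the polar term if $z=0$. So for a character $\chi$ modulo $g$ with $\chi(-1)=(-1)^j$, the sum $\sum_\xi\chi(\xi)C^{(j-1)}(\xi d/g)$ is a non-zero multiple of $\bar\chi(d)L(j,\chi)$. As $L(j,\chi)\ne0$, the function $\mu$ is orthogonal to all such $\bar\chi$.
\end{proof}

\begin{lem}\label{lem:separate}
Let $j\geq1$ and let $\mu$ be a function on $\X$.
\begin{enumerate}[\upshape(i)]
\item If $\mu$ has parity $(-1)^j$ and $(\mu,\Ct^{(j-1)}(w))=0$ for all $w\in\G$, then $\mu$ is orthogonal to all flat functions.
\item Let $r\in\{1,2\}$. Suppose that $\mu$ is supported on the generic strata, has parity $(-1)^{j+r}$, and satisfies $\mu(-c,d)=(-1)^r\mu(c,d)$. If
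\[\bigl(\mu,\ \Ct^{(j-1)}(w)\cdot\Delta^r\B_r(bc)\bigr)=0\qquad\text{for all }w,b\in\G,\]
where $\Delta$ acts on $b$, then $\mu=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\mu_g(d)$ be the sum of $\mu(c,d)$ over $c$ in the stratum $\X_g$. Suppose that $g$ is maximal with $\mu_g\ne0$. If $w$ has order $g$, then $\Ct^{(j-1)}(w)$ is supported on the $\X_{g'}$ with $g\mid g'$. So $\sum_d\mu_g(d)C^{(j-1)}(wd)=0$ for all such $w$, contradicting Lemma~\ref{lem:cot}.

(ii) Apply (i) to $\mu\cdot\Delta^r\B_r(bc)$. Fix a generic stratum $\X_g$ and $d$, and write $N'=N/g$ and $c=gc'$. We find that
\[y\longmapsto\sum_{c'}\mu(gc',d)\,\B_r(yc'/N')\qquad(y\in\Z/N')\]
is killed by the $r$th difference with step $Na\not\equiv0\bmod N'$. So its Fourier coefficient at every unit $\xi$ vanishes. By the Fourier series of $\B_r$, that coefficient is a non-zero multiple of $\sum_{c'}\mu(gc',d)\,C^{(r-1)}(\xi c'^{-1}/N')$. Lemma~\ref{lem:cot} gives $\mu=0$.
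\end{proof}

Call a function on $\X$ \emph{negligible} if it is the sum of an odd and a flat function. For a non-empty set $S$ of indices, let $Y_S$ be obtained from $U_{|S|}((x_i)_{i\in S})$ by replacing each $A_r(x_B)$ by $\frac1r\B_r(b_Bc)$. Lemma~\ref{lem:K} gives
\[U_n[c,d]=\sum_{\emptyset\ne S\subseteq\{1,\dots,n\}}Y_S\prod_{i\notin S}\Ct(x_i).\]
Here $Y_S$ does not involve the $t_i$, equals $1$ if $|S|=1$, and is odd if $|S|$ is even. So, modulo series with negligible coefficients,
\begin{equation}\label{eq:negl}
U_1\equiv U_2\equiv0,\qquad U_3\equiv Y_{\{1,2,3\}},\qquad U_4\equiv\sum_{i=1}^4\Ct(x_i)\,Y_{\{1,2,3,4\}\setminus\{i\}}.
\end{equation}
By \eqref{eq:deltaU}, the series $\delta^jU_n$ is negligible whenever $n-j\le2$.

\subsection{Balanced forms are \texorpdfstring{$q$}{q}-brackets}
\begin{thm}\label{thm:constant}
For $m\ge3$, every $a$-balanced form in $M_m$ lies in $J_m$.
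\end{thm}
\begin{proof}
By Theorem~\ref{thm:cusp}, it suffices to show that a function $\mu$ of parity $(-1)^m$ which is orthogonal to $J_m\cap M_m$ is orthogonal to all $a$-balanced forms. Since $\E_m\subseteq J_m\cap M_m$, Lemma~\ref{lem:separate}(i) shows that $\mu$ is orthogonal to all flat functions. Its restriction to the special strata is then orthogonal to all $a$-balanced forms, including those of $J_m$, and we subtract it from $\mu$. This finishes the case $a=0$. So let $a\ne0$, and let $\mu$ be supported on the generic strata. We prove that $\mu=0$.

On the generic strata, $A'(a)$ has constant term $0$ and $A(a)$ has the odd constant term $\beta=\B_1(ac)$. Put $E_2(w)=A'(w)-A'(a)$, and $E_j(w)=A^{(j-1)}(w)$ for $j\ge3$. These forms are modular, with constant term $\Ct^{(j-1)}(w)$ on the generic strata.

\smallskip\noindent\emph{Step 1: $\mu$ is even.}
By Lemma~\ref{lem:three}, the modular form $E_{m-1}(w)\,\Delta A(b)$ lies in $J_m$. On the generic strata its constant term is the odd function $\Ct^{(m-2)}(w)\,\Delta\B_1(bc)$ plus a flat function. Lemma~\ref{lem:separate}(ii) with $r=1$ shows that the odd part of $\mu$ vanishes. Hence $\mu$ is orthogonal to all negligible functions.

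By \eqref{eq:R}, on the generic strata $R$ multiplies constant terms by the even function $\rho=\frac1{12}-\frac12\beta^2$. Define a linear form on $\QM_m$ by
\[\ell(f)=(\mu,\pr f)=\sum_{j\ge0}p_j\,(\mu\rho^j,\delta^jf).\]
It vanishes on $J_m$. For $E\in M_{m-2}$ we have $\delta DE=(m-2)E$, so $\ell(DE)=(m-2)\,p_1(\mu\rho,E)$. Lemma~\ref{lem:coboundary}(i) and Theorem~\ref{thm:main}(ii) therefore give
\begin{equation}\label{eq:murho}
(\mu\rho,J_1)=0\quad(m=3),\qquad\bigl(\mu\rho,\Ct^{(m-3)}(w)\bigr)=0\quad(m\ge4).
\end{equation}
For $m\ge4$, Lemma~\ref{lem:separate}(i) shows that $\mu\rho$ is also orthogonal to all negligible functions.

\smallskip\noindent\emph{Step 2: if $m\ge4$, then $\mu\beta=0$.}
Let $x_1+x_2+x_3=a$. By \eqref{eq:negl}, the series $\partial_3U_3$ and $\delta\partial_3U_3$ are negligible. By \eqref{eq:deltaU} we have $\delta^2U_3=2\sigma^2$, so $\delta^2\partial_3U_3$ vanishes at $\sigma=0$. Hence $\ell(\partial_3U_3)=0$. On the other hand, $\ell$ kills
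\[\partial_3(\kappa U_3)|_{\sigma=0}=\partial_3U_3-A(a)\,U_3.\]
So the linear form $f\mapsto\ell(A(a)f)$ on $\QM_{m-1}$ satisfies \eqref{eq:rel1} for $n=3$. It vanishes on $\E_{m-1}$ by Lemma~\ref{lem:three}, because $A(a)=\Delta A(0)$. Applying Lemma~\ref{lem:three} to this form, in weight $m-1\geq3$, we get
\[0=\ell\bigl(A(a)\,E_{m-2}(w)\,\Delta A(b)\bigr)=\bigl(\mu\beta,\ \Ct^{(m-3)}(w)\,\Delta\B_1(bc)\bigr).\]
In the last equality we used that the odd function $\mu\beta$ is orthogonal to flat functions. Lemma~\ref{lem:separate}(ii) gives $\mu\beta=0$.

For $m\geq4$ it follows that $\rho=\frac1{12}$ on the support of $\mu$. So every $\mu\rho^j$ is a multiple of $\mu$, and $\ell$ kills all multiples of $A(a)$.

\smallskip\noindent\emph{Step 3: if $m\ge4$ and $x_1+x_2+x_3=a$, then $\mu$ is orthogonal to the weight $m-2$ part of $U_3$.}
For $m\ge5$ this follows from \eqref{eq:negl}, as $Y_{\{1,2,3\}}$ occurs only in weight $2$. Let $m=4$. The form $\ell$ kills
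\[\partial_3^2(\kappa U_3)|_{\sigma=0}=\partial_3^2U_3-2A(a)\,\partial_3U_3+\bigl(A(a)^2-A'(a)\bigr)U_3.\]
It kills the multiples of $A(a)$ by Step~2. It kills $\partial_3^2U_3$, since all $\delta^j\partial_3^2U_3$ are negligible. Hence $\ell(A'(a)U_3)=0$. Now $\delta A'(a)=1$, the constant term of $A'(a)$ vanishes on the support of $\mu$, and $\delta^jU_3$ is negligible for $j\geq1$. Therefore $0=\ell(A'(a)U_3)=\frac{p_1}{12}\,(\mu,U_3)$.

\smallskip\noindent\emph{Step 4: the four-point relation.}
For $x_1+x_2+x_3=0$, let $\Phi$ be the weight $m$ part of $U_4(x_1,x_2,x_3,a)$. It has degree $m-3$ in the $t_i$, and its values lie in $J_m$ by \eqref{eq:span}. We claim that
\[(\mu,\Phi)=\ell(\Phi)=0.\]
For $m=3$ this follows from \eqref{eq:murho}, as $\delta\Phi$ takes values in $J_1$. For $m\ge4$ we have $(\mu,\delta\Phi)=0$ by \eqref{eq:deltaU} and Step~3, and $\delta^j\Phi$ is negligible for $j\ge2$.

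We evaluate $(\mu,\Phi)$ using \eqref{eq:negl}. The term $i=4$ vanishes on the generic strata. Where $\Ct(x_1)\ne0$ we have $b_3c=-b_2c$. One has $\B_1(y)^2=\B_2(y)+\frac1{12}-\frac14\mathbf 1_{y=0}$, and so there
\[Y_{\{2,3,4\}}=\tfrac12\bigl(\B_2((b_2+a)c)-2\B_2(b_2c)+\B_2((b_2-a)c)\bigr)+\tfrac14\mathbf 1_{b_2c=0}.\]
The last summand is flat. The terms $i=2,3$ are obtained by cyclic permutation. Put
\[\Omega(w,b)=\Bigl(\mu,\ \Ct^{(m-3)}(w)\cdot\bigl(\B_2((b+a)c)-2\B_2(bc)+\B_2((b-a)c)\bigr)\Bigr).\]
We have shown that, whenever $b_1+b_2+b_3=0$ and $t_1+t_2+t_3=0$,
\begin{equation}\label{eq:four}
\Omega(b_1,b_2)\,t_1^{m-3}+\Omega(b_2,b_3)\,t_2^{m-3}+\Omega(b_3,b_1)\,t_3^{m-3}=0.
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
Directly from its definition, $\Omega$ satisfies
\[\Omega(w,b+w)=\Omega(w,-b)=\Omega(w,b),\qquad\Omega(-w,b)=(-1)^m\Omega(w,b),\qquad\sum_b\Omega(w,b)=0.\]
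If $m\ge5$, the three powers in \eqref{eq:four} are linearly independent, so $\Omega=0$. If $m=4$, then \eqref{eq:four} gives $\Omega(w,b)=\Omega(b,-b-w)=\Omega(b,w)$, so $\Omega=0$ by Lemma~\ref{lem:shear}(ii). If $m=3$, then \eqref{eq:four} reads
\[\Omega(b+w,w)=\Omega(b,w)+\Omega(w,b).\]
The last term is invariant under $b\mapsto b+w$, so iterating $N$ times gives $N\Omega(w,b)=0$. In all cases $\Omega=0$, and Lemma~\ref{lem:separate}(ii) with $r=2$ and $j=m-2$ gives $\mu=0$.
\end{proof}

\section{The main theorem and its applications}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The conditions are necessary by Proposition~\ref{prop:necessary}. Conversely, let $f$ be $a$-balanced with $\delta f\in J_{m-2}$. As $J$ is stable under $R$ and $\delta$, formula \eqref{eq:pr} shows that $f-\pr f\in J_m$. In particular $f-\pr f$ is $a$-balanced. So $\pr f$ is an $a$-balanced modular form, and it lies in $J_m$ by Theorem~\ref{thm:constant}.
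\end{proof}

\subsection{First application: the structure of the image}
\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) By Lemma~\ref{lem:separate}(i), every flat function of parity $(-1)^m$ is the constant term of an element of $\E_m$. So the $0$-balanced modular forms form the space $S_m\oplus\E_m$, which lies in $L_m$ by Theorem~\ref{thm:cusp}.

(ii) Every form is $\frac1N$-balanced.

(iii) We show by induction on the total weight that $J^0_k\,J^a_m\subseteq J^a_{k+m}$. For $k+m\le2$ this follows from $J_1^0=0$ and $J_2^0=\E_2\subseteq J_2^a$. In higher weight, a product $f_1f_2$ of a $0$-balanced and an $a$-balanced form is $a$-balanced. Also $\delta(f_1f_2)\in J^a$ by the Leibniz rule and induction. Now apply Theorem~\ref{thm:main}(i).
\end{proof}

\subsection{Second application: toric modular forms}
\begin{proof}[Proof of Corollary~\ref{cor:toric}]
For $N\geq5$, all $\E_j$ lie in $\mathcal T[G_2]$ by \cite[Proposition~2.2]{BG03}. Since
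\[K(z,\zeta)=\frac1s\exp\Bigl(\sum_{j\ge1}\bigl(A^{(j-1)}(z)+2G_j\bigr)\frac{s^j}{j!}\Bigr),\]
the coefficients of all $A_r(x)$ lie in $\mathcal T[G_2]$, and by \eqref{eq:span} so does $J^a$. As $G_2$ is transcendental over the ring of modular forms,
\begin{equation}\label{eq:toric}
J^a_m\cap M_m\subseteq\mathcal T_m\qquad\text{for all }a\text{ and }m.
\end{equation}
For $a=\frac1N$ and $m\ge3$ the left-hand side is $M_m$.
\end{proof}

\subsection{Third application: central \texorpdfstring{$L$}{L}-values}
\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that $L(f,1)\neq0$, and let $\ell$ vanish on $J_2$. Let $\phi$ be attached to $f$. By \eqref{eq:merel}, Proposition~\ref{prop:BG} and Lemma~\ref{lem:three}, the value $\ell(f)$ is a multiple of
\[(\psi\mid\overline P)-4\,(\phi(0,\cdot)\mid\overline h).\]
Under the pairing, averaging over $H$ corresponds to restricting the quasi-polynomial to arguments that are all divisible by $|H|$. There $\phi$ and $\psi$ vanish, because $|H|>1$ divides $N$ and $\phi$ is supported on $\gcd(u,v,N)=1$. So $\ell(f)=0$, and hence $f\in J_2$.

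Conversely, let $f\in J_2$. As $S_2\neq0$ we have $N\geq5$, so $f\in\mathcal T_2$ by \eqref{eq:toric}. By the main theorem of \cite{BG01}, the space $\mathcal T_2$ is, modulo Eisenstein series, the span of the cuspidal Hecke eigenforms that do not have a zero of their $L$-function at $s=1$. By multiplicity one, a newform of level $N$ in this span has $L(f,1)\ne0$.
\end{proof}

\end{document}
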